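\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Aff}{{\sf Aff}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\id}{{\sf id}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title[Automorphism groups of polyhedra]{Automorphism groups of arbitrary analytic and strictly pseudoconvex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M05, 32H02, 32B20, 03C64}

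\begin{abstract}
The automorphism group of every analytic polyhedron in $\C^n$ is shown to have finitely many connected components. It is noncompact exactly when the polyhedron is biholomorphic to a piecewise pluriharmonic semi-tube. No genericity is assumed, which answers a question of Kim and Krantz. The finiteness holds for a larger class containing all strictly pseudoconvex polyhedra and all bounded subanalytic convex domains. It follows from a linearization theorem for a cocompact subgroup. A strictly pseudoconvex polyhedron with an orbit accumulating at a point on no boundary disc is shown to be biholomorphic to an algebraic one.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent By the theorem of Wong~\cite{Wo} and Rosay~\cite{Ro}, the ball is the only strongly pseudoconvex domain with noncompact automorphism group. Completing work of Kim~\cite{K}, Kim--Pagano~\cite{KP} and Kim--Krantz--Spiro~\cite{KKS}, Zimmer~\cite{Zi} found the following counterpart for polyhedra:

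{\em A generic analytic polyhedron with noncompact automorphism group is biholomorphic to the product of a polydisc and a manifold with compact automorphism group.}

Here an {\em analytic polyhedron} is a bounded domain $D\subset\C^n$ which is a connected component of
$$\{z\in U : |g_1(z)|<1,\ldots,|g_s(z)|<1\},$$
where the $g_i$ are holomorphic in a neighborhood $U$ of $\ov D$. It is {\em generic} if at every $p\in\partial D$ the differentials of those $g_i$ with $|g_i(p)|=1$ are linearly independent.

Kim and Krantz \cite[Problem~4.6]{KK} asked for a classification without genericity, and pointed to scaling at singular boundary points as the obstacle. One has to decide, in particular, whether $\Aut(D)$ can be an infinite discrete group. Zaitsev \cite[Corollary~1.4]{Z2} proved that $\Aut(D)$ has finitely many components for certain domains of polyhedral type, by combining his extension theorem with \cite{Z1}. His domains are real-algebraic, have many characteristic decompositions in general position, and have a Levi-nondegenerate boundary piece. The last condition excludes all analytic polyhedra.

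Let $B$ be a connected complex manifold of dimension $n-1$. Let $p_1,\ldots,p_k$ and $q_1,\ldots,q_l$ be holomorphic functions on $B$, where $k\ge1$, $l\ge0$ and $\Im p_i<\Im q_j$ for all $i,j$. We call
\begin{equation}\label{tube}
\{(\zeta,w)\in\C\times B : \max_i \Im p_i(w)<\Im\zeta<\min_j\Im q_j(w)\}
\end{equation}
a {\em polyhedral semi-tube}. For $l=0$ the upper bound is omitted.

\begin{Th}\label{ap}
Let $D\subset\C^n$ be an analytic polyhedron. Then $\Aut(D)$ has finitely many connected components. It is noncompact if and only if $D$ is biholomorphic to a polyhedral semi-tube.
\end{Th}

The whole group can be described up to a compact set. Write $\Delta$ for the unit disc and $\HH$ for the upper half-plane.

\begin{Th}\label{ap-group}
For every analytic polyhedron $D$ there exist a proper holomorphic map $F\colon D\to\HH^r\times\Delta^m$ and a closed connected subgroup $Q\subset\Aut(D)$ such that $\Aut(D)/Q$ is compact and $F$ identifies $Q$ with a group of transformations
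\begin{equation}\label{axb}
(\zeta_1,\ldots,\zeta_r,w)\mapsto(a_1\zeta_1+b_1,\ldots,a_r\zeta_r+b_r,w),
\qquad a_i>0,\ b_i\in\R.
\end{equation}
\end{Th}

Semi-tubes cannot be replaced by products, so Zimmer's conclusion is special to the generic case.

\begin{Prop}\label{examples}
{\rm(a)} If $B\subset\C^{n-1}$ is an analytic polyhedron, the $p_i$ are holomorphic near $\ov B$ and $l=0$, then {\rm(\ref{tube})} is biholomorphic to an analytic polyhedron in $\C^n$.

{\rm(b)} Each of the two components of
$$\{(x,y)\in\C^2 : |2x(x+y)-1|<1,\ |2y(x+y)-1|<1,\ |6xy-1|<1\}$$
is an analytic polyhedron whose automorphism group contains a closed subgroup $\R^2$, and which is not biholomorphic to a product.
\end{Prop}

Levi-flatness of the faces plays no role in the finiteness statement. We prove it for the following class. ``Definable'' refers to a fixed o-minimal structure on the real field which contains the bounded subanalytic sets. The reader may take it to mean ``globally subanalytic''.

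\begin{Def}\label{tame}
A bounded domain $D\subset\C^n$ is a {\em tame polyhedron} if it is a connected component of
$$\{z\in U : g_1(z)\in D_1,\ldots,g_s(z)\in D_s\},$$
where $U$ is a neighborhood of $\ov D$, the maps $g_i\colon U\to\C^{n_i}$ are holomorphic, and each $D_i\subset\C^{n_i}$ is a bounded domain which is
\begin{enumerate}
\item strongly pseudoconvex with $C^2$ boundary, or
\item convex and definable.
\end{enumerate}
If all $D_i$ are of the first kind, $D$ is a {\em strictly pseudoconvex polyhedron} {\rm(}cf.~\cite{SH}{\rm)}.
\end{Def}

Nothing is required of the ranks of the $g_i$ or of the way in which the faces meet, so $\partial D$ may have cusps. Among strictly pseudoconvex polyhedra are the analytic polyhedra, the relatively compact components of sets $\{\sum|g_i|^2<1\}$, and the components of finite intersections of strongly pseudoconvex domains. Our main result is the following linearization theorem.

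\begin{Th}\label{main}
Let $D$ be a tame polyhedron. Then there exist a convex domain $\Omega'\subset\C^N$ containing no complex line, a proper holomorphic map $F\colon D\to\Omega'$ and a closed connected subgroup $H\subset\Aut(D)$ such that
\begin{enumerate}
\item $\Aut(D)/H$ is compact;
\item for every $\gamma\in H$ there is an affine automorphism $A$ of $\Omega'$ with $F\circ\gamma=A\circ F$.
\end{enumerate}
The same holds if $D$ is any connected definable closed complex submanifold of a bounded convex domain.
\end{Th}

\begin{Cor}\label{finite}
For $D$ as in Theorem~{\rm\ref{main}}, the group $\Aut(D)$ has finitely many connected components. Thus it is finite if it is discrete, and it contains a closed subgroup isomorphic to $\R$ if it is noncompact.
\end{Cor}

For instance, the Teichm\"uller space of genus $g\ge2$ has an infinite discrete automorphism group \cite{Roy}, so it is not biholomorphic to any such $D$. Corollary~\ref{finite} does not hold for all domains of polyhedral type in the sense of \cite{Z2}. A counterexample is the unit disc with the orbit of a small closed disc under an infinite cyclic discrete group removed.

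The Wong--Rosay theorem turns a domain with $C^2$ boundary into an algebraic one. This feature persists at arbitrary corners. Let
$$S_d:=\{w\in\C^d:\Im w_1>|w_2|^2+\cdots+|w_d|^2\}$$
be the unbounded realization of the ball.

\begin{Th}\label{alg}
Let $D\subset\C^n$ be a strictly pseudoconvex polyhedron. Suppose that an orbit of $\Aut(D)$ accumulates at a point $p\in\partial D$ which lies on no nonconstant analytic disc in $\partial D$. Then there exist a normal affine algebraic variety $E$ and regular maps $\psi_i\colon E\to\C^{d_i}$ such that $D$ is biholomorphic to a connected component of
$$\{z\in E:\psi_1(z)\in S_{d_1},\ldots,\psi_r(z)\in S_{d_r}\}.$$
\end{Th}

Three limitations should be noted. The map $F$ in Theorem~\ref{main} is finite, but we do not claim that it is injective. Beyond Proposition~\ref{examples}, we do not determine which semi-tubes are realized as polyhedra in $\C^n$. Finally, unlike \cite{Z2}, we do not extend automorphisms across $\partial D$.

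The proof starts from Frankel's affine scaling \cite{Fr}, which we apply in an ambient convex domain, as Zimmer \cite{Zi} does with the polydisc. In \cite{Zi} genericity provides the metric estimates that keep the limit from degenerating. We replace them by a bound on the number of sheets of projections (section~\ref{scaling}). Then we choose, among all scaling limits, one whose orbit under the affine group has least dimension, and show that it has a cocompact group of affine symmetries (sections~\ref{lifting} and~\ref{minimal}). Playing compactness against locally closed orbits is an idea familiar from the work of Benz\'ecri \cite{Be} and Gromov \cite{Gr}. Here it rests on the theory of Hausdorff limits of definable sets \cite{LS}, \cite{vdD2}. A different use of tame geometry in scaling, for semialgebraic domains with compact quotient, appears in \cite{OA}. There the accumulation point can be chosen generic, which is not possible in our situation. Section~\ref{algebraic} constructs the variety $E$, and section~\ref{proofs} deduces the statements above.

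\section{Notation}\label{notation}

The group of complex affine automorphisms of $\C^d$ is denoted by $\Aff(\C^d)$. A convex domain is {\em proper} if it contains no complex line. It is {\em strongly convex} if it is bounded and has a $C^2$ defining function with positive definite Hessian along the boundary. A {\em paraboloid} is a complex affine image of $\{\Im w_1>q(w_2,\ldots,w_d)\}$, where $q$ is a positive definite real quadratic form. For $d=1$ it is a half-plane.

Closed subsets of a locally compact space $M$ are given the Hausdorff topology of the one-point compactification $M^+$, the point $\infty$ being added to each set. They form a compact metrizable space. Convex domains $\Omega_j$ converge to a domain $\Omega'$ if $\ov\Omega_j\to\ov{\Omega'}$ and $\Omega'$ is the interior of this limit. Then each compact subset of $\Omega'$ lies in $\Omega_j$ for large $j$. Holomorphic maps converge locally uniformly.

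For o-minimality we refer to \cite{vdD1}. We use $C^1$ stratification and {\em uniform finiteness}: the members of a definable family have a bounded number of connected components. Dimensions of definable sets are real, and those of analytic sets are complex. We need the following classical facts (see \cite{Sh}, \cite{Ch}).

\begin{itemize}
\item[(A1)] If a closed set $Y\subset\C^N$ has zero $(2n+1)$-dimensional Hausdorff measure, then every point is the center of arbitrarily small products of balls $U'\times U''\subset\C^n\times\C^{N-n}$, in suitable linear coordinates, with $Y\cap(\ov{U'}\times\partial U'')=\emptyset$.
\item[(A2)] In an $n$-dimensional complex manifold, a closed set of zero $(2n-1)$-dimensional measure is removable for locally bounded holomorphic functions.
\item[(A3)] A uniformly bounded sequence of analytic covers $\Gamma_j\subset U'\times\C^N$ of a ball $U'$, with at most $m$ sheets, has a subsequence converging to an analytic cover with at most $m$ sheets.
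\item[(A4)] Let $W_j$ be analytic sets of pure dimension $d$ in balls exhausting $\C^N$. Suppose each meets every affine subspace of codimension $d$ in at most $m$ isolated points. Then a subsequence converges to an algebraic set which is empty or of pure dimension $d$.
\end{itemize}
In (A4), Wirtinger's formula bounds the volume in the ball of radius $R$ by $CmR^{2d}$, and the theorems of Bishop and Stoll apply.

In sections~\ref{scaling}--\ref{algebraic} we fix the following data.

\begin{itemize}
\item[$(*)$] $\Omega=\Omega_1\times\cdots\times\Omega_s\subset\C^{N_1}\times\cdots\times\C^{N_s}=\C^N$ is a product of bounded convex domains, each definable or strongly convex. $W\subset\C^N$ is a definable locally closed complex submanifold of pure dimension $n$, $0<n<N$. $X$ is a connected open subset of $W$ which is a closed subset of $\Omega$, and $o\in X$.
\end{itemize}

Put $G:=\Aut(X)$ and $\A:=\prod_i\Aff(\C^{N_i})$. Since $X$ is Kobayashi hyperbolic, $G$ is a Lie group acting properly on $X$ (see \cite{Ko}).

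\section{Limits of convex domains and of definable sets}\label{limits}

\subsection{Convex domains}

The next two lemmas are standard in affine scaling (cf.~\cite{Fr}). Call a convex domain in $\C^d$ {\em normalized} if it contains the open unit ball and contains no disc $\Delta v$ with $|v|>d$. Such domains are proper and form a compact set.

\begin{Lemma}\label{convex}
{\rm(a)} If $\Omega'$ is a proper convex domain and $y\in\Omega'$, there is $A\in\Aff(\C^d)$ such that $Ay=0$ and $A\Omega'$ is normalized.

{\rm(b)} The holomorphic maps $F$ from a pointed connected manifold $(X,o)$ into normalized domains, with $F(o)=0$, form a locally bounded family.

{\rm(c)} Let $\Omega_j\to\Omega'$ and $L_j\Omega_j\to\Omega''$, where $L_j\in\Aff(\C^d)$ and both limits are proper. If $y_j\to y'\in\Omega'$ and $L_jy_j\to y''\in\Omega''$, then $(L_j)$ is relatively compact in $\Aff(\C^d)$.
\end{Lemma}

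\begin{proof}
The set $I(\Omega',y):=\{v:y+\ov\Delta v\subset\Omega'\}$ is the unit ball of a norm. In an Auerbach basis it lies between the unit balls of $\ell^1$ and $\ell^\infty$. Multiplication by $\sqrt d$ gives (a).

Let $\Omega'$ be normalized and $|v|=1$. Some point $\zeta v$ with $|\zeta|<2d$ is not in $\Omega'$. Separating it from $\Omega'$, we find a complex linear form $\lambda$ with $\Re\lambda<1$ on $\Omega'$ and $|\lambda(v)|\ge1/(2d)$. Hence $|F|\le2d\sup_\lambda|\lambda\circ F|$. The holomorphic functions on $X$ with real part less than $1$ which vanish at $o$ are locally uniformly bounded. This gives (b).

In (c), the sets $I(\Omega_j,y_j)$ and $I(L_j\Omega_j,L_jy_j)$ contain a fixed ball for large $j$. They are also uniformly bounded, since otherwise a limit domain would contain a line. The linear part of $L_j$ maps the first set onto the second, so it and its inverse are bounded.
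\end{proof}

\begin{Lemma}\label{parab}
Let $\Omega_0$ be strongly convex, $x_j\in\Omega_0$ and $x_j\to x$. Suppose that $A_j\Omega_0$ converges to a proper domain $\Omega'$ and $A_jx_j\to y\in\Omega'$. If $x\in\Omega_0$, then $(A_j)$ is relatively compact and $\Omega'$ is an affine image of $\Omega_0$. If $x\in\partial\Omega_0$, then $\Omega'$ is a paraboloid.
\end{Lemma}

\begin{proof}
The first case is Lemma~\ref{convex}(c). In the second, let $\delta_j$ be the distance from $x_j$ to $\partial\Omega_0$. Take unitary coordinates $(w_1,w')$ centered at a nearest boundary point, with $x_j=(i\delta_j,0)$, and put $B_j(w):=(w_1/\delta_j,w'/\sqrt{\delta_j})$. By Taylor's formula, a subsequence of $B_j\Omega_0$ converges to a paraboloid containing $(i,0)$. Apply Lemma~\ref{convex}(c) to $A_jB_j^{-1}$.
\end{proof}

\subsection{Definable sets}

The {\em dimension} of a definable family of sets is the dimension of any definable set which parametrizes it bijectively. We use the following theorem, for which see Lion and Speissegger \cite{LS} and van den Dries \cite{vdD2}.

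\begin{Th}\label{hausdorff}
Let $\F$ be a definable family of nonempty closed subsets of a compact definable set, and let $\ov\F$ be its closure in the Hausdorff metric. Then $\ov\F$ is a definable family and $\dim(\ov\F\setminus\F)<\dim\F$. If all members of $\F$ have dimension at most $d$, so do all members of $\ov\F$.
\end{Th}

By stereographic projection this applies to closed subsets of any closed semialgebraic set $M\subset\R^m$.

\begin{Lemma}\label{orbit}
Let a product $\A'$ of affine groups act continuously and semialgebraically on $M$. Let $k\subset M$ be closed and definable, and let $O=\A'k$ be its orbit in the space of closed sets. Then every orbit in $\ov O\setminus O$ has smaller dimension than $O$. Every compact subset of $O$ is contained in $Ck$ for some compact $C\subset\A'$.
\end{Lemma}

\begin{proof}
The first statement is part of Theorem~\ref{hausdorff}. Applying the theorem again, we see that the closure of $\ov O\setminus O$ also has smaller dimension than $O$. This closure is invariant, so it cannot meet $O$. Thus $O$ is open in $\ov O$, and hence locally compact. By the open mapping theorem for transitive actions of $\sigma$-compact groups, the map $\A'\to O$, $A\mapsto Ak$, is open. The second statement follows.
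\end{proof}

\section{Scaling limits of automorphisms}\label{scaling}

A scaling limit of automorphisms may be branched. To record where this can happen, we rescale the tangent spaces of $W$ along with $W$. Let $\Gr$ be the Grassmannian of linear subspaces of codimension $n$ in $\C^N$, and put
$$Z_0:=\{(y,L)\in W\times\Gr : T_yW\cap L\ne0\}.$$
The fibers of $Z_0$ over $W$ are complex hypersurfaces in $\Gr$. So $Z_0$ is definable of dimension $2n-2+\dim_\R\Gr$. The group $\A$ acts on $\Gr$ through linear parts. We regard
$$k_0:=(\ov\Omega_1,\ldots,\ov\Omega_s,\ov W,\ov Z_0)$$
as a closed subset of the disjoint union of the spaces $\C^{N_i}$, $\C^N$ and $\C^N\times\Gr$.

\begin{Def}\label{model}
A {\em model} is a pair $(F,k)$, with $F\colon X\to\C^N$ and $k=(K_1,\ldots,K_s,Y,Z)$, such that
\begin{enumerate}
\item $A_j\circ\gamma_j\to F$ and $A_jk_0\to k$ for some $A_j\in\A$ and $\gamma_j\in G$;
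\item the interiors $\Omega'_i$ of the $K_i$ are proper convex domains, and $F(o)\in\Omega':=\prod_i\Omega'_i$.
\end{enumerate}
\end{Def}

For a model we have $F(X)\subset Y\cap\ov{\Omega'}$. The maximum principle, applied to supporting hyperplanes, gives $F(X)\subset\Omega'$. Hence $(A\circ F\circ\gamma,Ak)$ is again a model for $A\in\A$ and $\gamma\in G$. By Theorem~\ref{hausdorff}, $Y$ and $Z$ are definable and
\begin{equation}\label{dims}
\dim Y\le2n,\qquad\dim Z\le2n-2+\dim_\R\Gr .
\end{equation}

A model is {\em normalized} if $F(o)=0$ and all $\Omega'_i$ are normalized. Condition (1) of Definition~\ref{model} is closed. So Lemma~\ref{convex} shows that the normalized models form a compact set, and that every model is carried into this set by an element of $\A$.

\begin{Prop}\label{proper}
For every model, the map $F\colon X\to\Omega'$ is proper. In particular its fibers are finite.
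\end{Prop}

\begin{proof}
Put $F_j:=A_j\circ\gamma_j$. This is a biholomorphism of $X$ onto the closed submanifold $A_jX$ of $A_j\Omega$. Fix $y\in\Omega'$. By (\ref{dims}) and (A1) there is a product of balls $U=U'\times U''\Subset\Omega'$ centered at $y$ such that $\ov{U'}\times\partial U''$ misses $Y$. It suffices to show that $F^{-1}(C)$ is compact for every compact $C\subset U$. We may assume $F^{-1}(U)\ne\emptyset$.

For large $j$ we have $\ov U\subset A_j\Omega$, and $A_jX$ meets $U$ but not $\ov{U'}\times\partial U''$. Hence the projection $\pi\colon A_jX\cap U\to U'$ is proper, and so it is a finite branched covering. Since $X$ is open in $W$, the points of a fiber correspond under $A_j^{-1}$ to isolated points of the intersection of $W$ with an affine subspace. By uniform finiteness, the number of sheets is bounded by some $m$ independent of $j$.

Now consider the graphs
$$\Gamma_j:=\{(\pi(F_j(x)),x):x\in F_j^{-1}(U)\}\subset U'\times\Omega .$$
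They are uniformly bounded analytic covers of $U'$ with at most $m$ sheets. By (A3), a subsequence converges to an analytic cover $\Gamma\subset U'\times\ov\Omega$. It contains $(\pi(F(x)),x)$ for every $x\in F^{-1}(U)$.

Suppose that an irreducible component of $\Gamma$ contains a point $(t,x)$ with $x\in\partial\Omega$. By the maximum principle, its projection to $\C^N$ lies in a supporting hyperplane of $\Omega$ at $x$. So this component misses $U'\times\Omega$. Let $\Gamma'$ be the union of the remaining components. Then $\Gamma'\subset U'\times\Omega$, and $\Gamma'$ is proper over $U'$. The set $F^{-1}(C)$ lies in the projection of the part of $\Gamma'$ over $\pi(C)$, which is a compact subset of $\Omega$. Since $F^{-1}(C)$ is closed in $X$ and $X$ is closed in $\Omega$, it is compact.

The fibers of $F$ are therefore compact analytic subsets of $\C^N$, hence finite.
\end{proof}

\section{Lifting affine symmetries}\label{lifting}

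\begin{Prop}\label{lift}
Let $(F,k)$ be a model and $P\subset\A$ a closed connected subgroup fixing $k$. Let $\tilde P$ be the identity component of
$$\{(A,\gamma)\in P\times G: A\circ F=F\circ\gamma\}.$$
Then $\tilde P\to P$ is a finite covering, and $\tilde P\to G$ is proper.
\end{Prop}

\begin{proof}
By Proposition~\ref{proper} and Remmert's theorem, $V:=F(X)$ is an irreducible $n$-dimensional analytic subset of $\Omega'$. We first show that $P$ preserves $V$. Outside a definable set of dimension less than $2n$, the set $Y$ is locally a $C^1$ manifold of real dimension $2n$. Since $V\subset Y$, there is a regular point of $V$ near which $V$ and $Y$ coincide. If $A\in P$ is close to the identity, then $AV\subset Y$ has an open piece in common with $V$, and so $AV=V$. As $P$ is connected, this holds for all $A\in P$.

Next put
$$\Sigma:=\{y\in\C^N:\{y\}\times\Gr\subset Z\}.$$
This set is closed, definable and $P$-invariant, and $\dim\Sigma\le2n-2$ by (\ref{dims}). We claim that $F(x)\in\Sigma$ whenever $d_xF$ is not injective. Let $\pi_L\colon\C^N\to\C^N/L$ be the projection. Since $F$ has generic rank $n$, the Jacobian of $\pi_L\circ F$ is not identically zero for a dense set of $L\in\Gr$. It vanishes at $x$. By Hurwitz's theorem, the Jacobian of $\pi_L\circ F_j$ vanishes at points $x_j\to x$, where $F_j=A_j\circ\gamma_j$. As $F_j$ is an embedding, this means that $(F_j(x_j),L)\in A_jZ_0$. Hence $(F(x),L)\in Z$. The claim follows because $Z$ is closed.

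Put $V^*:=V_{\rm reg}\setminus\Sigma$ and $X^*:=F^{-1}(V^*)$. Then $F\colon X^*\to V^*$ is a proper local biholomorphism, that is, a finite covering. The closed set $X\setminus X^*$ has zero $(2n-1)$-dimensional measure. Indeed, outside a proper analytic subset it is the preimage of $\Sigma$ under an immersion. In particular, $X^*$ is connected and dense.

Let $(a_t)$ be a one-parameter subgroup of $P$. It acts on $V^*$, and so it lifts to a flow $(\phi_t)$ of biholomorphisms of $X^*$ with $F\circ\phi_t=a_t\circ F$. Let $t$ be bounded and let $x\in X^*$ range in a compact subset of $X$. Since $F$ is proper, $\phi_t(x)$ stays in a compact subset of $X$. By (A2), $\phi_t$ extends to a holomorphic map $X\to X$. The group law extends by density, and $t\mapsto\phi_t$ is continuous by Vitali's theorem. Thus $(a_t,\phi_t)\in\tilde P$, and $\tilde P\to P$ is surjective. Its kernel consists of deck transformations of $X^*\to V^*$, so it is finite.

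Finally, let $(B_j,\sigma_j)\in\tilde P$ and $\sigma_j\to\sigma$ in $G$. Then $B_j\Omega'=\Omega'$ and $B_jF(o)\to F(\sigma(o))\in\Omega'$. By Lemma~\ref{convex}(c), $(B_j)$ is relatively compact.
\end{proof}

\section{A model with many affine symmetries}\label{minimal}

\begin{Prop}\label{cocompact}
There exist a model $(F,k)$, a closed connected definable subgroup $P\subset\A$ fixing $k$, and a compact set $C_0\subset\Omega'$ such that
$$F(G\cdot o)\subset P\cdot C_0 .$$
\end{Prop}

\begin{proof}
We first dispose of the factors which are not definable. Choose a model $(F,k)$ for which
$$I:=\{i:\Omega'_i\text{ is definable}\}$$
has the largest number of elements, and write $F=(F^1,\ldots,F^s)$. Let $i\notin I$. By Theorem~\ref{hausdorff}, $\Omega_i$ is not definable, so it is strongly convex. By Lemma~\ref{parab}, $\Omega'_i$ is an affine image of it.

We claim that $F^i(G\cdot o)$ lies in a compact set $C_i\subset\Omega'_i$. Otherwise $F^i(\gamma_j(o))$ tends to a point of $\partial\Omega'_i$ for some $\gamma_j\in G$. Normalize the models $(F\circ\gamma_j,k)$ and pass to a limit. In the limit model, the factors with index in $I$ are definable by Theorem~\ref{hausdorff}, and the $i$-th factor is a paraboloid by Lemma~\ref{parab}. This contradicts the choice of $I$.

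Let $\A_I:=\prod_{i\in I}\Aff(\C^{N_i})\subset\A$. Let $\M$ be the set of models in the closure of the orbit of $(F,k)$ under $\A_I$ and $G$. It is invariant under both groups. For $i\notin I$, all models in $\M$ have the same factor $\Omega'_i$, and the $i$-th component of the image of $o$ lies in $C_i$. For models in $\M$ we may therefore omit these factors from $k$. Then $k$ is a definable set, to which Lemma~\ref{orbit} applies.

Let $\M_0\subset\M$ consist of the models with $F^i(o)=0$ and $\Omega'_i$ normalized for all $i\in I$. By Lemma~\ref{convex}, $\M_0$ is compact and $\M=\A_I\cdot\M_0$. Let $\Lambda$ be the compact set of all $k$ occurring in $\M_0$.

Now replace $(F,k)$ by a model in $\M$ for which the orbit $O:=\A_I k$ has {\em least dimension}. By Lemma~\ref{orbit}, no element of $\ov O\setminus O$ occurs in a model from $\M$. Hence
$$O\cap\Lambda=\ov O\cap\Lambda$$
is compact. By the same lemma, $O\cap\Lambda\subset Ck$ for a compact set $C\subset\A_I$. The stabilizer of $k$ in $\A_I$ is closed and definable, so it has finitely many components. Let $P$ be its identity component. After enlarging $C$, we have
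\begin{equation}\label{CP}
\{A\in\A_I: Ak\in\Lambda\}\subset C\cdot P .
\end{equation}

Let $\gamma\in G$. Choose $A\in\A_I$ with $(A\circ F\circ\gamma,Ak)\in\M_0$. By (\ref{CP}), $A=cb$ with $c\in C$ and $b\in P$. Consider $y:=bF(\gamma(o))$. For $i\notin I$ we have $y_i\in C_i$. For $i\in I$ we have $y_i=c_i^{-1}(0)$, and $c_i\Omega'_i=A_i\Omega'_i$ contains the unit ball. Since $C$ is compact, $y_i$ is bounded and its distance from $\partial\Omega'_i$ is bounded below, uniformly in $\gamma$. So $y$ lies in a fixed compact set $C_0\subset\Omega'$.
\end{proof}

\section{Algebraic models}\label{algebraic}

\begin{Prop}\label{algmodel}
Let $(F,k)$ be a model given by sequences $(A_j)$, $(\gamma_j)$ such that $\gamma_j$ converges to a constant map with value $p\in W$. Then there exist an irreducible normal affine variety $E$, a regular map $\psi\colon E\to\C^N$ and a biholomorphism $\Phi$ of $X$ onto a connected component of $\psi^{-1}(\Omega')$ such that $F=\psi\circ\Phi$.
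\end{Prop}

\begin{proof}
Choose $\eps_j\to0$ so slowly that $(\gamma_j-p)/\eps_j\to0$ on $X$. Define affine embeddings
$$\hat A_j\colon\C^N\to\C^{2N},\qquad \hat A_j(y):=\bigl(A_jy,\,(y-p)/\eps_j\bigr).$$
Then $\hat F_j:=\hat A_j\circ\gamma_j$ converges to $\hat F:=(F,0)$. Since $W$ is closed in a ball about $p$, the manifolds $W_j:=\hat A_jW$ are closed in balls exhausting $\C^{2N}$. By uniform finiteness and (A4), we may assume that they converge to an algebraic set $W_\infty$ of pure dimension $n$. It contains $\hat F(X)$. Several sheets of $W_j$ may merge in this limit, and our task is to separate them again.

Choose linear coordinates $(t,y)\in\C^n\times\C^{2N-n}$ and $c>0$ such that $|y|<c(1+|t|)$ on $W_\infty$. If $R_j\to\infty$ slowly enough, then
$$W'_j:=W_j\cap\{|t|<R_j,\ |y|<c(1+|t|)\}$$
is a branched covering of the ball $\{|t|<R_j\}$. The sets $W'_j$ belong to one definable family, and so do their branch hypersurfaces. Passing to a subsequence, we may assume that the number $m$ of sheets is constant. By (A4), we may also assume that the branch hypersurfaces converge to an algebraic hypersurface in $\C^n$, possibly empty. Let $T$ be its complement.

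The semialgebraic domain $T$ has a finitely generated fundamental group. It is exhausted by relatively compact domains $T_\nu$ whose inclusions are homotopy equivalences. If $\nu(j)\to\infty$ slowly enough, $W'_j$ is unbranched over $T_{\nu(j)}$, and this covering extends uniquely to $T$. There are only finitely many $m$-sheeted coverings of $T$. After another extraction we obtain a fixed covering $\tilde T\to T$ and isomorphisms of coverings
$$\iota_j\colon\tilde T|_{T_{\nu(j)}}\to W'_j|_{T_{\nu(j)}} .$$
By the Riemann existence theorem \cite[Exp.~XII, 5.1]{SGA}, $\tilde T\to T$ is algebraic. Let $E$ be the normalization of $\C^n$ in $\tilde T$. It is a normal affine variety, finite over $\C^n$. A subsequence of the $\iota_j$ converges to a holomorphic map $\hat\psi\colon\tilde T\to\C^{2N}$ of at most linear growth in $t$. By normality, $\hat\psi$ extends holomorphically to $E$. Having polynomial growth, it is regular.

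The map $\tau:=t\circ\hat F\colon X\to\C^n$ has finite fibers, by Proposition~\ref{proper} and because $t$ is finite on $W_\infty$. So $X^*:=\tau^{-1}(T)$ is the complement of a proper analytic subset. The injective holomorphic maps $\iota_j^{-1}\circ\hat F_j$ are defined on any given compact subset of $X^*$ for large $j$. They lift $t\circ\hat F_j$ and hence are locally bounded in $E$. A subsequence converges to a lift $\Phi\colon X^*\to\tilde T$ of $\tau$, with $\hat\psi\circ\Phi=\hat F$. This limit is nondegenerate, so it is injective by Hurwitz's theorem.

Since $E$ is finite over $\C^n$, the map $\Phi$ is locally bounded near $X\setminus X^*$ and extends to $X$. Replace $E$ by the component containing $\Phi(X)$. The extension has finite fibers and $E$ is normal of dimension $n$, so $\Phi$ is open. It is injective over the dense open set lying above $T$, hence injective everywhere. Thus $\Phi$ is an open embedding.

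Let $\psi$ consist of the first $N$ components of $\hat\psi$ in the original coordinates. Then $F=\psi\circ\Phi$. Since $F$ is proper, the connected open set $\Phi(X)$ is closed in $\psi^{-1}(\Omega')$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{Lemma}\label{reduce}
Every $D$ of positive dimension as in Theorem~{\rm\ref{main}} is biholomorphic to a manifold $X$ as in $(*)$. For a tame polyhedron the biholomorphism extends to an embedding $\ov D\to W$. For a strictly pseudoconvex polyhedron all $\Omega_i$ can be taken strongly convex, and for an analytic polyhedron they can be taken to be discs.
\end{Lemma}

\begin{proof}
Let $D$ be a tame polyhedron. By Forn\ae ss's embedding theorem \cite{Fo}, a strongly pseudoconvex domain $D_i$ with $C^2$ boundary is the preimage of a strongly convex domain $\Omega_i$ under a map holomorphic near $\ov D_i$. Compose $g_i$ with this map and shrink $U$. If $D_i$ is a disc or is of the second kind, put $\Omega_i:=D_i$. Add to the $g_i$ the coordinates $z_1,\ldots,z_n$, with large discs as targets. The resulting map $g\colon U\to\C^N$ is an embedding, and $X:=g(D)$ is closed in the product $\Omega$. Take $W:=g(U_0)$, where $U_0$ is a finite union of balls with $\ov D\subset U_0\Subset U$. This is a bounded subanalytic set.

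Now let $D$ be a definable closed submanifold of a bounded convex domain. We may assume that it has positive codimension, by multiplying the convex domain with a disc. Take $X=W=D$. For $\Omega$ take the interior of the convex hull of $D$ and a small ball about one of its points. This is a definable subdomain of the given one, and it contains $D$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}} and Corollary~{\rm\ref{finite}}]
Identify $D$ with $X$. Take $(F,k)$, $P$ and $C_0$ from Proposition~\ref{cocompact}. By Proposition~\ref{lift}, the image $H$ of $\tilde P$ in $G$ is closed and connected, and it satisfies condition (2) of the theorem. Since $\tilde P\to P$ is surjective, for every $\gamma\in G$ there is $h\in H$ with $F(h\gamma(o))\in C_0$. The map $F$ and the action of $G$ are proper, so $h\gamma$ lies in a fixed compact subset of $G$. This proves condition (1).

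As $H$ lies in the identity component $G^0$, the discrete group $G/G^0$ is compact, hence finite. If $G$ is noncompact, so is the connected Lie group $H$, which therefore contains a closed subgroup isomorphic to $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ap-group}}]
We keep the notation of the preceding proof, with all $\Omega_i$ discs. By Lemma~\ref{parab}, we may assume that $\Omega'=\HH^r\times\Delta^m$. The group $P$ acts by maps $\zeta\mapsto a\zeta+b$ on the half-planes and by rotations on the discs. Its image in the torus of rotations is a definable subgroup, hence closed. The kernel is definable, so it has finitely many components. Its identity component $Q_0$ is therefore cocompact in $P$.

The group $Q_0$ is a connected subgroup of the simply connected solvable group (\ref{axb}), so it is simply connected. Hence it lifts isomorphically to a closed cocompact subgroup of the finite covering $\tilde P$. The projection of this lift to $G$ is proper. It is also injective, because (\ref{axb}) acts freely on $\Omega'$. Its image is the required group $Q$.
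\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ap}}]
The first statement is a case of Corollary~\ref{finite}. A semi-tube admits the translations $\zeta\mapsto\zeta+t$, $t\in\R$, so its group is noncompact.

Conversely, let $\Aut(D)$ be noncompact. Then the group $Q$ of Theorem~\ref{ap-group} contains a nontrivial one-parameter subgroup $(\phi_t)$. On each factor $\HH$ it acts trivially, or by translations $\eta\mapsto\eta+ct$, or by dilations $\eta\mapsto x+e^{ct}(\eta-x)$, with $c\ne0$ and $x$ real. In the last two cases use the coordinate $\eta/c$ or $c^{-1}\log(\eta-x)$ respectively. Then $F$ becomes a proper map
$$(\zeta_1,\ldots,\zeta_d,F')\colon D\to\prod_{i=1}^d\{\alpha_i<\Im\zeta<\beta_i\}\times\Omega'',
\qquad d\ge1,$$
with $\zeta_i\circ\phi_t=\zeta_i+t$ and $F'\circ\phi_t=F'$. At least one of $\alpha_i,\beta_i$ is finite for each $i$. Reversing $t$ if necessary, we may assume that $\alpha_1$ is finite.

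Let $\xi$ be the holomorphic vector field generating $(\phi_t)$. Put $\zeta:=\zeta_1$ and $b_i:=\zeta_i-\zeta$. Then $\xi\zeta=1$ and $\xi b_i=0$. The continuous functions
$$u:=\max_i(\alpha_i-\Im b_i),\qquad v:=\min_i(\beta_i-\Im b_i)$$
are constant on complex orbits of $\xi$, and $u<\Im\zeta<v$ on $D$. Here $v\equiv+\infty$ is allowed. Since $F$ is proper, the complex flow $\phi_\tau(z)$ exists for all $\tau$ with
\begin{equation}\label{strip}
u(z)<\Im(\zeta(z)+\tau)<v(z).
\end{equation}
Hence $\zeta$ maps the complex orbit of $z$ biholomorphically onto $\{u(z)<\Im\zeta<v(z)\}$.

Let $B$ be the space of complex orbits, with the open quotient map $\pi\colon D\to B$. It is Hausdorff. Indeed, let $z_j\to z$ and $z'_j\to z'$ with $\pi(z_j)=\pi(z'_j)$. Then $u(z)=u(z')$ and $v(z)=v(z')$, so $\tau:=\zeta(z')-\zeta(z)$ satisfies (\ref{strip}). By continuity of the flow, $z'=\phi_\tau(z)$.

The level sets of $\zeta$ are transversal to $\xi$ and meet each orbit at most once. They provide holomorphic charts on $B$, and the $b_i$ descend to $B$. The map $(\zeta,\pi)$ is a biholomorphism of $D$ onto $\{u<\Im\zeta<v\}\subset\C\times B$, which has the form (\ref{tube}).
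\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{alg}}]
Choose $o\in D$ and $\gamma_j\in\Aut(D)$ with $\gamma_j(o)\to p$. By H.~Cartan's theorem, a subsequence converges to a holomorphic map $D\to\partial D$. This map is constant by the assumption on $p$. Use Lemma~\ref{reduce} with strongly convex factors, and identify $p$ with its image $(p_1,\ldots,p_s)\in W$. Normalize the models $(\gamma_j,k_0)$ and pass to a limit $(F,k)$. Proposition~\ref{algmodel} identifies $D$ with a component of $\psi^{-1}(\Omega')$.

Now apply Lemma~\ref{parab} to each factor. If $p_i\in\Omega_i$, the $i$-th component of $F$ is constant. Then so is that of $\psi$, and this factor may be omitted. If $p_i\in\partial\Omega_i$, then $\Omega'_i$ is a paraboloid $\{\Im w_1>q(w')\}$. Absorbing the pluriharmonic part of $q$ into $w_1$ and diagonalizing the Hermitian part, we map it onto $S_{N_i}$ by a polynomial automorphism.
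\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{examples}}]
(a) Choose $C>1+\max_\nu\sup_B|p_\nu|$. The substitution $z=1/(\zeta+iC)$ maps (\ref{tube}) onto a bounded domain $D$ in $\C^n$. The inequality $\Im\zeta>\Im p_\nu$ becomes $|h_\nu|<1$, where
$$h_\nu=\frac{\zeta-p_\nu-i}{\zeta-p_\nu+i}=\frac{1-z(iC+p_\nu+i)}{1-z(iC+p_\nu-i)} .$$
The last denominator has no zero on $\ov D$, and $h_\nu=1$ for $z=0$. So the $h_\nu$, together with the defining functions of $B$, present $D$ as an analytic polyhedron.

(b) The set is bounded, because $xy$, $x^2=x(x+y)-xy$ and $y^2=y(x+y)-xy$ are bounded on it. Put
$$\alpha:=\frac1{y(x+y)},\qquad\beta:=\frac1{x(x+y)},\qquad\text{so that}\quad\alpha+\beta=\frac1{xy}.$$
This defines an unbranched double covering of $\{\alpha\beta(\alpha+\beta)\ne0\}$, with inverse $(x,y)=\pm(\alpha,\beta)/\sqrt{\alpha\beta(\alpha+\beta)}$. For $c>0$, the inequality $|2cq-1|<1$ is equivalent to $\Re(1/q)>c$. So our set is the preimage of the convex tube
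$$\{\Re\alpha>1,\ \Re\beta>1,\ \Re(\alpha+\beta)>3\}.$$
It thus has two components, each biholomorphic to the tube, on which $\R^2$ acts properly by translations.

If such a component were a product, it would be the bidisc, being simply connected and hyperbolic. But each of its three inequalities defines a face, and the level sets of $\alpha$, $\beta$ and $\alpha+\beta$ give three different characteristic decompositions. The bidisc has two. This number is a biholomorphic invariant of analytic polyhedra by the theorem of Remmert and Stein (\cite[Satz~14]{RS}, \cite[Corollary~1.1]{Z2}).
\end{proof}

\end{document}
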